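\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Mb}{\overline{M}_{0,2}}
\newcommand{\ph}{\varphi}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
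\newcommand{\mult}{\operatorname{mult}}

\title{On Fano manifolds with a contraction sending a divisor to a variety of fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n$. Its Picard number $\rho_X$ is bounded in terms of $n$ \cite{KMM}, and products show that the bound must grow with $n$. Nevertheless, one special extremal contraction can force a bound in which $n$ does not appear.

If an elementary contraction of $X$ sends a divisor to a point and $n\geq 3$, then $\rho_X\leq 3$, by Tsukioka \cite{Tsu}. If it is birational and sends a divisor to a curve, and $n\geq 4$, then $\rho_X\leq 5$, by Casagrande \cite{Cas09}. If its target is a surface or a threefold, then $\rho_X\leq 11$ \cite{Cas08}.

Casagrande later proved that the curves in any prime divisor $E\subset X$ span a subspace of codimension at most $8$ in $\N(X)$ \cite{Cas12}. This is the starting point of the theory of the Lefschetz defect, see \cite{CRS,Cas26}, and it is used in the proof that Fano $4$-folds with $\rho_X>12$ are products \cite{Cas24}. For a contraction $f\colon X\to Y$ it gives $\rho_Y\leq 8+\rho_{f(E)}$. When $\dim f(E)\geq 2$, this inequality does not bound $\rho_Y$.

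Here we obtain a bound for every value of $\dim f(E)$.

\begin{thm}\label{main}
For every $k\geq 0$ there is a constant $C(k)$ with the following property. Let $X$ be a Fano manifold of any dimension $n$, and $f\colon X\to Y$ a surjective morphism onto a projective variety. If $\dim f(E)\leq k$ for some prime divisor $E\subset X$, then $\rho_Y\leq C(k)$.

In particular, if $X$ has an elementary contraction of type $(n-1,k)$, that is, a birational one sending a divisor onto a $k$-dimensional variety, then $\rho_X\leq C(k)+1$.
\end{thm}

Nothing is assumed on the singularities of $E$, on the fibers of $f$, or on the other extremal rays of $X$. The theorem follows from a Lefschetz type statement, which involves no contraction of $X$.

\begin{thm}\label{family}
Let $X$ be a Fano manifold. Let $u\colon E'\to X$ and $g\colon E'\to S$ be morphisms of projective varieties such that $u(E')$ is a divisor and $\dim S\leq k$. Then the classes $u_*[\Gamma]$, for $\Gamma$ a curve in a fiber of $g$, span a subspace of codimension at most $C(k)$ in $\N(X)$.
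\end{thm}

For $k=0$ this is the theorem of \cite{Cas12}, without the explicit constant. Here are two special cases of Th.~\ref{main}.

\begin{corollary}
If the blow-up of a projective manifold $Y$ along a $k$-dimensional submanifold is Fano, then $\rho_Y\leq C(k)$.
\end{corollary}

\begin{corollary}
If a projective variety $Y$ of dimension $k+1$ is the image of a Fano manifold, then $\rho_Y\leq C(k)$.
\end{corollary}

We do not compute $C(k)$. It is at least the largest Picard number of a Fano $k$-fold, see Ex.~\ref{example}. Our proof does not give the analogous bound for an arbitrary subvariety of codimension $k+1$, see Rem.~\ref{limit}.

\medskip

Let us describe the method. The papers \cite{Cas09,Cas12} run a Mori program for $-E$, and use that a contraction which is finite on a divisor has one-dimensional fibers along it. In higher codimension we have no such control on the singular varieties met by the program, so we remain on $X$. In section~\ref{walls} we show that when a stable base locus begins to meet a given subvariety, this is detected by a family of trees of rational curves with a sharp bound on the codimension of its locus.

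In section~\ref{proof} we choose a subvariety $Z$ whose curves span few classes, with codimension as small as possible. This choice turns the bound of section~\ref{walls} into an equality, and we can attach rational curves to $Z$ one after the other. The divisor $E$ serves to show that all these curves are contracted by a rational map with fibers of bounded dimension. If the Picard number is large, we get either a long chain of curves or an infinite sequence of short ones. Both are excluded by the results of section~\ref{fixed}.

The numerical arguments on chains are in the style of \cite{BCDD}. Counting parameters after replacing trees of rational curves by base points is also a step in the proof of the generalized Mukai conjecture \cite{OAI}. Our use of Frobenius comes from Mori's bend-and-break, and curves of higher genus are used to avoid singular loci in \cite{JLR}. Section~\ref{walls} is related to the recent theorems on rational curves in the smooth locus of a singular Fano variety \cite{Xu,CT}, but does not depend on them.

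\section{Preliminaries}\label{prel}

Varieties are irreducible. Throughout, $X$ is a Fano manifold of dimension $n$, and $H:=-K_X$. The \emph{degree} of a curve in $X$ is its intersection with $H$, and a \emph{line} is a rational curve of degree $1$. Curves of bounded degree have finitely many classes. For $Z\subseteq X$ closed, $\N(Z,X)\subseteq\N(X)$ is the span of the classes of curves in $Z$. We refer to \cite{Kol} for free curves and combs.

\medskip

\noindent{\bf The Cox ring.}
The Cox ring $R$ of $X$ is finitely generated \cite{BCHM,HK}. The torus $\mathbb{T}$ with character group $\Pic(X)$ acts on $\widehat X:=\Spec R$. Let $X^\circ\subset\widehat X$ be the open set where the sections of a very ample multiple of $H$ do not all vanish. It is a $\mathbb{T}$-torsor over $X$, and its complement has codimension at least $2$.

For a $\Q$-divisor $L$, we write $\SB(L)$ for the stable base locus and $\ph_L$ for the map given by a sufficiently divisible multiple. For $x\in X$, the classes $L$ with $x\notin\SB(L)$ form the cone spanned by the degrees of the generators of $R$ not vanishing at $x$. These cones are rational polyhedral, contain no nonzero linear subspace, and are finite in number.

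\medskip

\noindent{\bf Trees.}
A \emph{tree} is a morphism to $X$ from a connected nodal projective curve of arithmetic genus $0$ with two distinct smooth marked points. Their images are the \emph{origin} $z$ and the \emph{end} $x$. By a \emph{component} of a tree we always mean a non-contracted one. A \emph{family of trees} is a flat family over a projective variety $B$, and gives morphisms $z,x\colon B\to X$. We replace $B$ by a generically finite cover whenever convenient, so subvarieties of moduli spaces give families.

If a line bundle $D$ has degree $0$ on every component of the tree over $b$, then near $b$ its pull-back to the family descends to $B$. This gives an isomorphism $z^*D\cong x^*D$ near $b$, called \emph{transport}. It takes $y(z)$ to $y(x)$ for every $y\in H^0(X,D)$.

For a subvariety $Z\subseteq X$ and classes $\tau_1,\dots,\tau_j$ of total degree $d$, set
$$\Ch(Z;\tau_1,\dots,\tau_j):=Z\times_X\Mb(X,\tau_1)\times_X\cdots\times_X\Mb(X,\tau_j).$$
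It has evaluation maps $z=x_0,x_1,\dots,x_j=x$, and its irreducible components have dimension at least $\dim Z+d-j$. A point is a \emph{chain} of \emph{length} $j$ if its $j$ source curves are irreducible. A \emph{family of chains} is a closed subvariety whose general point is a chain. For $j=0$ we get $Z$, viewed as a family of constant trees.

\begin{lemma}\label{unbroken}
Suppose that $\tau_1,\dots,\tau_j$ are linearly independent modulo $\N(Z,X)$. Let $\Gamma\subset\Ch(Z;\tau_1,\dots,\tau_j)$ be an irreducible complete curve whose trees all have exactly $j$ components. Then
$$x_{i*}[\Gamma]-x_{i-1*}[\Gamma]\in\R\tau_i\quad\text{for every }i.$$
If $x_j$ is constant on $\Gamma$, then so is every $x_i$, and $\Gamma$ contains no chain.
\end{lemma}

\begin{proof}
If $D\cdot\tau_i=0$, transport gives $x_{i-1}^*D\equiv x_i^*D$ on $\Gamma$. This is the first statement. If $x_j$ is constant, adding these relations and using independence gives $x_{i*}[\Gamma]=0$ for all $i$. By bend-and-break, a rational curve with two fixed marked points cannot move in a complete family without breaking.
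\end{proof}

When all $\tau_i$ have degree $1$, the condition on the number of components is automatic. Hence for a family $B$ of chains of lines with classes as in the lemma,
\stepcounter{thm}
\begin{equation}\label{lines}\tag{\thethm}
\dim x(B)=\dim B,\qquad \N(x(B),X)\subseteq\N(Z,X)+\textstyle\sum_i\R\tau_i.
\end{equation}

\noindent{\bf Quasimaps} (see \cite{CKM}).
A \emph{quasimap} on a scheme $C$ is a $\mathbb{T}$-torsor $P$ on $C$ with an equivariant morphism $P\to\widehat X$. It gives line bundles $P_D$ for $D\in\Pic(X)$, and a section of $P_D$ for each section of $D$. Its \emph{base points} are the points of $C$ over which $P$ does not map to $X^\circ$. Away from them it is the same as a morphism $u$ to $X$, with $P_D=u^*D$. We use the following facts.

\begin{enumerate}[(Q1)]
\item On a regular surface, a morphism to $X$ defined outside a finite set extends uniquely to a quasimap, because line bundles and their sections extend.
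\item On a smooth curve, a quasimap with finitely many base points is determined by the extension of $u$ (its \emph{main map}), the base points $p$, and the integral classes $\kappa_p$ such that $P_D=u^*D\bigl(\sum(D\cdot\kappa_p)p\bigr)$. We have $H\cdot\kappa_p\geq1$. For a limit of morphisms, $\kappa_p$ is the class of the tree attached at $p$ in the limit stable map.
\item On a reduced projective curve, such a quasimap is determined by its pull-back to the normalization and a descent of the torsor. The number of parameters for the descent is bounded in terms of the curve and $\rho_X$.
\item On the fibers of a flat projective family of reduced connected curves, such quasimaps form an algebraic space locally of finite type. Indeed they have no automorphisms, and they form an open substack of a stack which is affine over the stack of $\mathbb{T}$-torsors.
\end{enumerate}

\section{Stable base loci and rational curves}\label{walls}

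This section is devoted to the following result.

\begin{proposition}\label{wall}
Let $B$ be a family of trees such that $x$ is generically finite onto its image. Set $A:=z(B)$ and $e:=\codim x(B)$. Let $L_0,L_1$ be $\Q$-divisors of degree $0$ on every component of the general tree, such that $L_{1|A}$ is ample and
$$A\cap\SB(L_0)=\emptyset,\qquad A\cap\SB(L_1)\neq\emptyset.$$
Then there are an integer $\ell\geq0$ and a family $B'$ of trees, each obtained by gluing the origin of a tree of degree $\ell$ to the end of a tree of $B$, such that:
\begin{enumerate}[$(i)$]
\item $\codim x(B')\leq e+1-\ell$;
\item some linear combination $\lambda$ of the components of the general tree of $B'$ satisfies $L_0\cdot\lambda\geq0>L_1\cdot\lambda$.
\end{enumerate}
\end{proposition}

Taking multiples, we assume that $L_0,L_1$ are line bundles, that $|L_0|$ has no base points on $A$, and that $L_{1|A}$ is globally generated. Let $B^\circ\subseteq B$ be the open set where both have degree $0$ on all components.

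Let $(\Delta,0)$ be a smooth pointed curve with local parameter $s$; we freely pass to \'etale neighborhoods of $0$. A \emph{test} over $\Delta$ consists of:
\begin{enumerate}[$\bullet$]
\item a flat projective family $\cC\to\Delta$ of reduced connected curves of genus $g$, smooth over $\Delta\smallsetminus0$, with a section $\sigma$;
\item a quasimap on $\cC$ with finitely many base points, all in $\cC_0$;
\item a morphism $b\colon\Delta\to B$ which on $\Delta\smallsetminus0$ takes values in $B^\circ$ and satisfies $x\circ b=u\circ\sigma$.
\end{enumerate}
The test is \emph{good} if $\cC_0$ is nodal, and its nodes are neither base points nor equal to $\sigma(0)$.

For $D\in\Z L_0+\Z L_1$, transport gives a rational isomorphism $b^*z^*D\dashrightarrow\sigma^*P_D$. Its order at $0$ is the \emph{weight} $\lambda(D)$, which is linear in $D$. We always have $\lambda(L_0)\geq0$, because $b^*z^*L_0$ is generated by sections of $L_0$ on $X$, and these give regular sections of $P_{L_0}$.

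\begin{lemma}\label{test}
There is a test with $\lambda(L_1)<0$, together with a resolution $\widetilde\cC\to\cC$ whose fiber over $0$ is reduced with simple normal crossings.
\end{lemma}

\begin{proof}
Choose $y\in H^0(A,L_1)$ which is nonzero at a point of $A\cap\SB(L_1)$. Its transport is a function $f$ on $B^\circ\times_XX^\circ$, the product being taken via $x$.

This function is not integral over $R$. Otherwise, taking a homogeneous equation and transporting it back, we get $y^m+a_1y^{m-1}+\dots+a_m=0$ on $A$ with $a_i\in H^0(X,iL_1)$, and then $y$ vanishes on $A\cap\SB(L_1)$.

Therefore the closure of the image of $B^\circ\times_XX^\circ$ in $\widehat X\times\pr^1$ meets $\widehat X\times\{\infty\}$. So there is a morphism $\Delta\smallsetminus0\to B^\circ\times_XX^\circ$ along which $f$ has a pole at $0$, and whose projection extends to $\alpha\colon\Delta\to\widehat X$.

Since $\widehat X\smallsetminus X^\circ$ has codimension at least $2$, the graph of $\alpha$ lies on a surface in $\widehat X\times\Delta$ having only finitely many points outside $X^\circ\times\Delta$. Compactify this surface over $\Delta$ in such a way that the rational map to $X$ is defined along the boundary. The result carries a quasimap with finitely many base points. Now apply semistable reduction, and let $\cC$ be a component of the normalized base change containing a lift of the graph.
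\end{proof}

We spread out all these data, including $X^\circ\subset\widehat X$ and a very free curve in $X$, over a finitely generated subring of $\C$. By $(i)$ we have $\ell\leq e+1$, so there are finitely many possibilities for $\ell$ and for the classes of the components. Condition $(ii)$ depends only on these classes. The glued trees with given classes form a constructible set, and $(i)$ concerns the dimension of its image. By Chevalley's theorem, \emph{it suffices to find $B'$ on every closed geometric fiber}, after shrinking the base.

So for the rest of the section we work over $\overline{\mathbb{F}}_p$. Through every point of $X$ there is a very free curve of bounded degree \cite[IV.3.9]{Kol}.

\begin{lemma}\label{deform}
Consider a test with $\lambda(L_1)<-N$, where $N\geq0$ is an integer, and let $\Sigma\subset\cC_0$ be a finite set containing the singular points. Then one of the following holds:
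\begin{enumerate}[$(a)$]
\item there is a family $B'$ as in Prop.~\ref{wall};
\item the test is not good, and there is a test on a base change $\cC\times_\Delta\Delta'$, of ramification index $\nu$, with weight $\lambda'(L_1)<-N\nu$, whose limit stable map has degree at most $c_1$ over $\Sigma$.
\end{enumerate}
Here $c_1$ depends only on $X$ and on the curve $\cC_0$.
\end{lemma}

\begin{proof}
For a map $v$ from a smooth connected projective curve to $X$, let $m(v)$ be the least degree of a nonzero quotient bundle of $v^*T_X$. If $T_X(aH)$ is globally generated, then $m(v)\geq-na\deg v$. A very free curve has $m\geq1$. If $v$ specializes to a nodal curve with irreducible components $v_i$, then specializing a quotient and comparing Euler characteristics gives
\stepcounter{thm}
\begin{equation}\label{slope}\tag{\thethm}
m(v)\geq\textstyle\sum_i m(v_i).
\end{equation}
By Serre duality, $H^1(v^*T_X(-\mathfrak d))=0$ once $m(v)$ is large compared with the genus and $\deg\mathfrak d$.

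\medskip

\emph{Adding teeth.} Take $r\gg0$. Below, $O(1)$ denotes a quantity bounded independently of $r$. Attach very free teeth of bounded degree at $r$ general points of each component of $\cC_0$, and extend them over $\Delta$. By \cite[II.7.9]{Kol}, after discarding $O(1)$ teeth, the comb on the generic fiber can be smoothed with the image of $\sigma$ fixed. We record the teeth as base points of the quasimap, as in (Q2). This does not change the weight. Let $d$ be the degree of the comb.

Let $\cQ\to\Delta$ be the space of quasimaps of degree $d$ on the fibers of $\cC$. We replace it by an affine \'etale neighborhood of our quasimap on $\cC_0$, on which $\sigma^*P$ is trivial. If the test is good, we may assume that no quasimap of $\cQ$ has a base point at a node. Let $\cM\to\Delta$ be the proper space of stable maps of genus $g$ to the fibers of $\cC\times X$, of degree $1$ over the curve and $d$ over $X$, with a marked point over $\sigma$.

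Consider the pairs $(v,b)$, where $v$ is a morphism from a fiber over $\Delta\smallsetminus0$ to $X$, $b\in B^\circ$, and $v(\sigma)=x(b)$. Our family of combs lies in the closure, in $\cM\times_\Delta\cQ\times B$, of an irreducible component $\cH$ of the space of such pairs. Let $\cG$ be the normalization of the closure of $\cH$. By \eqref{slope}, a general $v$ in $\cH$ has $H^1(v^*T_X(-\sigma))=0$. Hence $\cG$ dominates $B$, the proper morphism $\cG\to\cQ$ is generically finite onto its image, and
$$\dim\cG=1+d+n(1-g)-e.$$

\emph{Finding a polar divisor.} Take $y\in H^0(A,L_1)$ nonzero at $z(b(0))$. Multiplying its transport by $s^N$, we get a rational function $F$ on $\cG$. It is regular at the generic comb, and has a pole at $0$ along the family of combs. So some polar divisor $\cG_1$ of $F$ passes through a point over the special comb.

By (Q2) and (Q3), the fibers of $\cG\to\cM$ have dimension $O(1)$. Thus the image of $\cG_1$ in $\cM$ has dimension $d-O(1)$. Embed the fibers of $\cC$ in a projective space $\pr$. The group $H^1$ of $T_{\pr\times X}$ on the special comb does not depend on the teeth. So the deformation space of this comb embeds in a smooth space of dimension $d+O(1)$, on which the smoothing parameters of the nodes are independent coordinates. It follows that at a general point $p\in\cG_1$ all but $O(1)$ of the teeth are absorbed by the main map. By \eqref{slope}, each component of this main map has $m\geq r-O(1)$, and the rest of the stable map has degree $O(1)$.

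Let $\cG\to\overline\cG\to\cQ$ be the Stein factorization. The variety $\overline\cG$ is normal and $F$ is not regular at the image of $p$, so a polar divisor of $F$ passes through this image. Let $\xi\subset\cG$ be its strict transform. The image of $\xi$ in $\cQ$ has dimension
\stepcounter{thm}
\begin{equation}\label{dimxi}\tag{\thethm}
d+n(1-g)-e.
\end{equation}
Moreover $\xi$ contains a point with the same quasimap as $p$. By \eqref{slope} again, each component of the main map $v$ at a general point of $\xi$ has $m\geq r-O(1)$.

A general curve transverse to $\xi$ gives a degeneration whose weight $\lambda'$, defined as above, satisfies $\lambda'(L_1)<-N\operatorname{ord}_\xi(s)$.

\medskip

\emph{Counting parameters.} Suppose first that $\xi$ dominates $\Delta$, or that the test is good. Then $v$ is a morphism on the whole fiber of $\cC$, and $H^1(v^*T_X(-\sigma))=0$. Let $\ell$ be the degree of the tree over $\sigma$ at a general point of $\xi$. Its origin is the marked point, and its end is $v(\sigma)$. Gluing it to the tree $b$, we get a family $B'$.

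On a given fiber, the maps $v$ with $v(\sigma)\in x(B')$ depend on at most $\deg v+n(1-g)-\codim x(B')$ parameters. Each base point other than $\sigma$ adds at most one parameter, and takes away at least one from the degree. The choice of the fiber adds at most one more. So \eqref{dimxi} is at most
$$1+(d-\ell)+n(1-g)-\codim x(B'),$$
which gives $(i)$.

Let $D\in\Z L_0+\Z L_1$ have degree $0$ on all components of the general tree of $B'$. Then transport along $b$ is an isomorphism at the general point of $\xi$. Moreover, near $\sigma$, the pull-back of $D$ to the stable map descends to the family of curves, where it agrees with $P_D$ by (Q1). Hence $\lambda'(D)=0$. Thus $\lambda'$ is given by a linear combination of the components. Since $\lambda'(L_0)\geq0>\lambda'(L_1)$, we get $(ii)$, and $(a)$ holds.

In the remaining case $\xi$ lies over $0$, and $\nu:=\operatorname{ord}_\xi(s)>0$. Let $\ell$ now be the degree over $\Sigma$ of the general stable map of $\xi$. The same count on the normalization of $\cC_0$, together with (Q3), bounds \eqref{dimxi} by $d-\ell$ plus a constant depending only on $X$ and $\cC_0$. This gives $(b)$.
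\end{proof}

\begin{proof}[Proof of Prop.~\ref{wall}]
Take the test of Lemma~\ref{test}, which is now defined over a finite field. Let $\Sigma$ consist of the singular points of $\cC_0$ and the images of the exceptional curves of $\widetilde\cC\to\cC$. Choose $a$ such that $aH\pm L_1$ are ample, and let $N$ be an integer larger than $ac_1$ times the number of nodes of $\widetilde\cC_0$.

Composing the quasimap and $b$ with the $q$-th power Frobenius multiplies the weight by $q$, and does not change $\cC$ or $\sigma$. So we can assume that $\lambda(L_1)<-N$. Apply Lemma~\ref{deform}. We may suppose that $(b)$ holds.

Let $\cC''$ be the minimal resolution of $\widetilde\cC\times_\Delta\Delta'$. By stable reduction, after a further base change the rational map $\cC''\dashrightarrow X$ is defined at the nodes of $\cC''_0$. By (Q1) we get a good test on $\cC''$, with torsor $P''$ and weight $\lambda''$. The bundle $P''_{L_1}$ differs from the pull-back of $P'_{L_1}$, where $P'$ is the torsor given by $(b)$, by a divisor $\sum a_iF_i$. Here the $F_i$ are the components of $\cC''_0$, and $a_i=0$ unless $F_i$ lies over $\Sigma$.

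For $F_i$ over $\Sigma$ we have
$$\sum_{j}(a_j-a_i)=\deg P''_{L_1|F_i},$$
where the sum runs over the edges of the dual graph at $i$. By (Q2), the absolute values of the right-hand sides add up to at most $ac_1$. Summing over a set $\{a_i\geq t\}$ or $\{a_i\leq-t\}$ with $t>0$, we see that $|a_i-a_j|\leq ac_1$ along every edge. The dual graph is that of $\widetilde\cC_0$ with each edge divided into $\nu$ edges, so $|a_i|\leq N\nu$ for all $i$.

Therefore $\lambda''(L_1)<0$. Lemma~\ref{deform}, applied to this good test with $N=0$, gives $B'$.
\end{proof}

\section{Two bounds in fixed dimension}\label{fixed}

We return to the complex field. The two results of this section bound the number of independent curves contracted by a rational map, in terms of the dimension of its fibers.

\begin{proposition}\label{covering}
Given $d$ and $e$, there is an integer $q=q(d,e)$ with the following property. Let $T\subseteq X$ be a subvariety of a Fano manifold, and $\ph$ a rational map on $T$ whose general fiber has dimension at most $d$. Let $\mathcal V_1,\dots,\mathcal V_q$ be irreducible families of rational curves, each dominating $T$. Suppose that the general member of $\mathcal V_a$ is irreducible, is contracted by $\ph$, and has degree at most $e+a$. Then the classes of these families are linearly dependent in $\N(X)$.
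\end{proposition}

\begin{proposition}\label{walk}
Given $d$, there is an integer $b(d)$ with the following property. Let $L$ be an effective $\Q$-divisor on a Fano manifold $X$, of Iitaka dimension at least $n-d$. Let $T_0,T_1,\dots$ be an infinite sequence of subvarieties, and $\tau_1,\tau_2,\dots$ a sequence in a finite subset of $\N(X)$. Suppose that $L\cdot\tau_i=0$ and
$$\mult_{T_i}D+D\cdot\tau_i\geq\mult_{T_{i-1}}D$$
for every $i$ and every effective divisor $D$. Then for every $K$ there are $K$ consecutive classes $\tau_i$ spanning a space of dimension at most $b(d)$.
\end{proposition}

Both rely on the next lemma, whose first step is the volume estimate of \cite{KMM}.

\begin{lemma}\label{rank}
Let $F$ be a projective variety of dimension $d$, $H$ an ample Cartier divisor on $F$, and $y\in F$ a smooth point. Suppose that the rational curves through $y$ of $H$-degree at most $\delta$ cover a dense subset of $F$. Then $H^d$ and $\rho_F$ are bounded in terms of $d$ and $\delta$.
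\end{lemma}

\begin{proof}
We may assume $d\geq2$. Let $\widetilde F\to F$ be a resolution which is an isomorphism over $y$. Since $H$ is nef and big on $\widetilde F$, the system $|K_{\widetilde F}+mH|$ is birational for some $m$ depending only on $d$ \cite{EKL}.

The divisor $K_{\widetilde F}+(m+1)H$ has degree at most $(m+1)\delta$ on a covering family of rational curves through $y$. So a nonzero section of its $t$-th multiple vanishes at $y$ to order at most $t(m+1)\delta$, and its volume is at most $v:=((m+1)\delta)^d$.

Passing to a higher resolution, let $M$ be the base point free moving part of $|K_{\widetilde F}+mH|$. Then $(M+H)^d\leq v$. The image of $|M|$ has bounded degree, so it has a resolution $F_0$ with bounded Picard number. We may assume that there is a birational morphism $\pi\colon\widetilde F\to F_0$, and $M$ is a pull-back from $F_0$.

By the negativity lemma, $G:=\pi^*\pi_*H-H$ is an effective integral divisor. By Siu's inequality \cite[Th.~2.2.15]{Laz}, $(v+1)M-H$ is big. Pushing forward and pulling back, we see that $(v+1)M-H-G$ is big too. Hence
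$$G\cdot H^{d-1}\leq(v+1)M\cdot H^{d-1}\leq v(v+1).$$

Let $G'$ be a $\pi$-exceptional prime divisor which is not exceptional over $F$. It is covered by $\pi$-contracted curves of positive $H$-degree. These are negative on $G$, so $G'\leq G$. Also $G'\cdot H^{d-1}\geq1$. Thus there are at most $v(v+1)$ such divisors. The other $\pi$-exceptional divisors are linearly independent modulo pull-backs from $F$, so $\rho_F\leq\rho_{F_0}+v(v+1)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{covering}]
Suppose that the classes are independent. We work on a resolution of $T$ on which $\ph$ is a morphism. Let $U$ be a dense open subset, isomorphic to its image in $T$, where the fibers of $\ph$ have dimension at most $d$, and such that each $\mathcal V_a$ has a free member through each point of $U$.

Consider pairs $(y,F)$, where $y\in U$ and $F$ is the closure of the locus of an irreducible family of free contracted curves through $y$, of degree at most $\delta$. Then $\dim F\leq d$. The family $\mathcal V_1$ gives a first pair. Recall that the union of two free curves meeting at a point deforms without obstruction to a free curve, keeping any given point fixed.

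Given $(y,F)$, let $y'\in F$ be general. Glue a curve from $y'$ to $y$ to the curves of the family through $y$, and smooth. We get a pair $(y',F')$ with $F'\supseteq F$ and degree at most $2\delta$.

If $F'=F$, Lemma~\ref{rank} bounds the Picard number of the image of $F$ in $T$. So for some $a$, bounded in terms of $d$ and $\delta$, no member of $\mathcal V_a$ lies in $F$. Gluing members of $\mathcal V_a$ to the curves through $y$ gives a pair $(y,F'')$ with $F''\supsetneq F$ and degree at most $\delta+e+a$.

In either case the dimension increases and the degree remains bounded. If $q$ is large enough we can repeat this $d$ times, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{walk}]
Let $\ph_L\colon X\dashrightarrow Y$ be the Iitaka fibration, and $F\subseteq X$ the closure of a general fiber.

We first bound $\rho_F$ and $\deg F:=H^{\dim F}\cdot F$. Run a Mori program for $L$ with scaling of $H$. Its steps are $K$-negative, so it ends with a terminal variety $X'$, on which $L$ is semiample and $L+\varepsilon H$ is nef for some $\varepsilon>0$. The general fiber $F'$ of $X'\to Y$ is terminal, with $-K_{F'}$ nef and big. Such varieties of dimension at most $d$ form a bounded family \cite{Bir}, and they are rationally connected \cite{Zha}. So two general points of $F'$ lie on a rational curve of bounded anticanonical degree. On a common resolution $H\leq-K_{X'}$, hence the transforms of these curves have bounded degree in $X$. Lemma~\ref{rank} now bounds $\rho_F+\deg F$ by a constant $b(d)$.

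Let $\Lambda\subseteq\Pic(X)$ be the group of classes numerically trivial on $F$. Its corank is at most $\rho_F$. By rational connectedness, every $D\in\Lambda$ is trivial on the generic fiber of a resolution of $\ph_L$. Choose trivializing rational sections $f_D$, multiplicatively in $D$. For each $D$ there is a nonzero section $y_0$ of a multiple of $L$ such that $y_0f_D$ and $y_0f_D^{-1}$ are regular.

Write $o_i:=\mult_{T_i}$. The multiplicities of a fixed nonzero section are bounded on $X$. If $y$ is a section of a multiple of $L$, then $o_i(y)$ is non-decreasing, hence eventually constant. Similarly the two sequences
$$o_i(y_0f_D^{\pm1})\pm D\cdot(\tau_1+\dots+\tau_i)$$
are non-decreasing, and their sum $2o_i(y_0)$ is eventually constant. So for $i\gg0$
\stepcounter{thm}
\begin{equation}\label{equal}\tag{\thethm}
D\cdot\tau_i=o_{i-1}(f_D)-o_i(f_D).
\end{equation}

Take limits along a non-principal ultrafilter, and set $w_a:=\lim_i o_{i+a}$ for $0\leq a\leq K$ and $\tau'_a:=\lim_i\tau_{i+a}$ for $1\leq a\leq K$. Each $w_a$ is an integer-valued valuation of $\C(X)$. Its value on a section of a line bundle is also the limit of the $o_{i+a}$, as one checks on a basis of a base point free system. The sequence $\tau'_1,\dots,\tau'_K$ occurs consecutively among the $\tau_i$.

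All the $w_a$ have the same restriction to $\C(Y)$. Let $\mathcal O$ be its valuation ring, which is a field or an excellent discrete valuation ring. Let $\mathcal F$ be the normalization of the closure of the generic fiber in $X\times\Spec\mathcal O$. Its closed fiber has at most $\deg F$ components, and the divisor of $f_D$ on $\mathcal F$ is supported on them. So this divisor is zero for all $D$ in a subgroup of $\Pic(X)$ of corank at most $b(d)$.

Each $w_a$ has a center on $\mathcal F$, so $w_a(f_D)=0$ for such $D$. By \eqref{equal}, $D\cdot\tau'_a=0$ for $a=1,\dots,K$.
\end{proof}

\section{Divisors covered by a $k$-dimensional family}\label{proof}

We fix the following notation.

\smallskip

\stepcounter{thm}
\noindent{\bf(\thethm)} $Z\subset X$ is a subvariety of codimension $c\geq1$, and $V\subseteq\N(X)$ is a rational subspace containing $\N(Z,X)$. The pair $(Z,V)$ is \emph{$N$-minimal}: every subvariety $Z'\subseteq X$ such that $\N(Z',X)$ has dimension at most $N$ modulo $V$ has codimension at least $c$. We let $W\subseteq\Pic(X)_\Q$ be the annihilator of $V$. All families of trees have $z(B)\subseteq Z$.

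\smallskip

\begin{lemma}\label{bound}
Let $B$ be a family of trees of degree $d\leq N$. Let $j$ be the dimension, modulo $V$, of the span $U$ of the components of its general tree. Then
$$\codim x(B)\geq c-d+j.$$
If equality holds, then:
\begin{enumerate}[$(a)$]
\item the general tree has exactly $j$ components, independent modulo $V$;
\item there is a subfamily $B_1$ with $\codim x(B_1)=c$ whose general tree consists of $d$ lines, independent modulo $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting with general hyperplanes, we assume that $B$ is normal and generically finite over $x(B)$. We use induction on $d-j\geq0$.

If $\N(x(B),X)\subseteq V+U$, then $\codim x(B)\geq c$ by minimality. Equality in the statement then forces $d=j$, and $(a)$ and $(b)$ are clear.

Otherwise, take a line bundle $D$ orthogonal to $V+U$ with $x^*D\not\equiv0$. Transport is a rational isomorphism $z^*D\dashrightarrow x^*D$. Its divisor is numerically equivalent to $x^*D$, since $z^*D\equiv0$. By the negativity lemma, some component $B'$ of this divisor is not contracted by $x$. The general tree of $B'$ has a component on which $D$ has nonzero degree, so the number $j'$ for $B'$ is at least $j+1$. By induction,
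$$\codim x(B)+1=\codim x(B')\geq c-d+j+1.$$
If equality holds for $B$, it holds for $B'$, and this gives $(b)$. The components of the general tree of $B$ specialize to sums over disjoint sets of the lines in $(b)$, which gives $(a)$.
\end{proof}

We call $B$ \emph{efficient} when equality holds in Lemma~\ref{bound}. Then $0\leq d-j\leq c$.

We can \emph{prune} an efficient family by deleting the components of the general tree which are not on the path from the origin to the end. This gives a family of chains with the same $z(B)$ and $x(B)$. Since $d-j$ does not increase, Lemma~\ref{bound} shows that it is unchanged and that the pruned family is efficient.

\begin{lemma}\label{expected}
An efficient family of chains $B\subseteq\Ch(Z;\tau_1,\dots,\tau_j)$ is generically finite over $x(B)$. It is an irreducible component of $\Ch(Z;\tau_1,\dots,\tau_j)$, of dimension $\dim Z+d-j$.
\end{lemma}

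\begin{proof}
By Lemma~\ref{bound}, a subfamily dominating $x(B)$ is efficient with the same $j$. So over a general point of $x(B)$ every tree has exactly $j$ components, and Lemma~\ref{unbroken} shows that $x$ is generically finite. An irreducible component containing $B$ is again efficient, with the same image under $x$. Hence it has the same dimension as $B$.
\end{proof}

A \emph{marked family} $(B,L)$ is an efficient family of chains $B$, together with a class $L\in H+W$ which has degree $0$ on the components of the general chain and satisfies $z(B)\cap\SB(L)=\emptyset$. The first example is $(Z,H)$, of length $0$.

For a marked family, $L$ is ample on $z(B)$, so $\ph_L$ is finite on $z(B)$. By transport,
\stepcounter{thm}
\begin{equation}\label{image}\tag{\thethm}
x(B)\not\subseteq\SB(L),\qquad \dim\ph_L(x(B))=\dim z(B).
\end{equation}

\begin{lemma}\label{step}
Let $(B,L)$ be a marked family of degree $d\leq N-c-1$ and length $j$. Let $D\in W$ have degree $0$ on the components of its general chain. Suppose that there is a largest $t\geq0$ with $z(B)\cap\SB(L+tD)=\emptyset$.

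Then there is an efficient family $B'$ with $z(B')\subseteq z(B)$, such that $L+tD$ has degree $0$ on all components of its general tree, while $D$ does not. Moreover one of the following holds:
\begin{enumerate}[$(i)$]
\item \emph{(splitting)} $B'$ is a subfamily of $B$, whose general tree has $j+1$ components;
\item \emph{(extension)} the general tree of $B'$ is a tree of $B$ with $j$ components, followed by a chain of length $1$, of class $\tau$ and degree at most $c+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $t$ is rational. Apply Prop.~\ref{wall} with $L_0=L+tD$ and $L_1=L_0+\varepsilon D$. We get $\ell$, $B'$ and $\lambda$, with $D\cdot\lambda<0$. So the number $j'$ for $B'$ is at least $j+1$, and
$$c-d-\ell+j'\leq\codim x(B')\leq(c-d+j)+1-\ell.$$
Thus $B'$ is efficient and $j'=j+1$.

The span of the components of $B'$ is therefore generated by that of $B$ and by $\lambda$. There are finitely many possibilities for this span, and $0\leq L_0\cdot\lambda<\varepsilon|D\cdot\lambda|$. For small $\varepsilon$ this forces $L_0\cdot\lambda=0$.

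If $\ell=0$ we have $(i)$. Otherwise the new tree has exactly one component, and we let the end vary freely on it. This can only enlarge $x(B')$, and by Lemma~\ref{bound} it does not. So we have $(ii)$.
\end{proof}

After pruning, $(B',L+tD)$ is a marked family of length at most $j+1$. For a splitting we set $\tau:=0$.

\begin{lemma}\label{mult}
In Lemma~\ref{step}, set $T:=x(B)$ and $T':=x(B')$. For every effective divisor $G$ on $X$,
$$\mult_{T'}G+G\cdot\tau\geq\mult_TG.$$
\end{lemma}

\begin{proof}
For a splitting we have $T'\subset T$. Consider an extension of degree $\ell$, so that $\dim T'=\dim T+\ell-1$.

Let $\mathcal Y$ be an irreducible component of $\Ch(T;\tau)$ containing the last curves of the trees of $B'$. A component of $B\times_T\mathcal Y$ dominating $\mathcal Y$ is a family of trees of degree $d+\ell$. Its components span at least $j+1$ dimensions modulo $V$, and its ends cover $T'$. So it is efficient, with locus of ends $T'$. Pruning it and using Lemma~\ref{expected}, we get $\dim\mathcal Y=\dim T'$.

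Let $C$ be a general last curve, with end $x'$. Attach at $x'$ a very free curve $\Gamma\not\subset G$ whose local intersection with $G$ there is $\mult_{T'}G$. Consider the deformations of $C\cup\Gamma$ which keep the origin of $C$ on $T$. They have dimension at least $\dim T+\ell+\deg\Gamma-2$. Those which preserve the node have dimension $\dim T'+\deg\Gamma-2$, which is smaller. So the node can be smoothed.

On the smoothed curve, the intersections with $G$ which specialize to $C$ have total multiplicity $G\cdot\tau+\mult_{T'}G$. The marked point on $T$ contributes at least $\mult_TG$ to this number.
\end{proof}

Now let $u$ and $g$ be as in Th.~\ref{family}. Set $E:=u(E')$, and let $V_0\subseteq\N(X)$ be the subspace considered there. We note that
\stepcounter{thm}
\begin{equation}\label{meet}\tag{\thethm}
\parbox{0.8\textwidth}{every subvariety $G\subseteq X$ meeting $E$ contains a subvariety $G_0$, of codimension at most $k+1$ in $G$, with $\N(G_0,X)\subseteq V_0$.}
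\end{equation}
Indeed, choose a subvariety of $E'$ which is generically finite onto a component of $G\cap E$, and take the image of a component of a general fiber of $g$ on it.

The point of the next lemma is that the bound does not depend on the degree.

\begin{lemma}\label{origin}
Suppose that $V_0\subseteq V$ and $c\leq k+1$. Every efficient family $B$ of degree $d\leq N-c-1$ satisfies
$$\codim z(B)\leq e_0:=2(k+1)(k+3).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{bound}$(b)$ and pruning, we may assume that $B$ is a family of chains of lines, with classes $\gamma_1,\dots,\gamma_s$ independent modulo $V$. Then $G:=x(B)$ has codimension $c$. Let $P_i\subseteq X^{i+1}$ be the image of $(x_0,\dots,x_i)$. By Lemma~\ref{unbroken}, $P_s\to G$ is finite. We claim that
\stepcounter{thm}
\begin{equation}\label{tower}\tag{\thethm}
\text{the fibers of $P_i\to P_{i-1}$ have dimension at most $c$.}
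\end{equation}

Take an irreducible component of $\Ch(Z;\gamma_1,\dots,\gamma_{i-1})$ containing the truncated chains. By \eqref{lines}, its locus of ends has codimension at most $c$, and its curves span a space not containing $\gamma_i$. This locus contains $x_{i-1}(B)$. The union of the lines of class $\gamma_i$ through one of its points contains only curves with class in $\R\gamma_i$, so it meets the locus in a finite set. Every irreducible component of the union contains the point, and therefore has dimension at most $c$. This proves \eqref{tower}.

\medskip

Next we find a subvariety $G_0\subseteq G$ such that
\stepcounter{thm}
\begin{equation}\label{sub}\tag{\thethm}
\codim_GG_0\leq k+1+c(c+1),\qquad\N(G_0,X)\subseteq V+U',\quad\dim U'\leq c+1.
\end{equation}
If $G$ meets $E$, this follows from \eqref{meet}.

If not, $E$ is orthogonal to $V':=\N(G,X)$, and the pair $(G,V')$ is $(c+1)$-minimal by \eqref{lines}. Apply Lemma~\ref{step} to this pair, with the marked family $(G,H)$ and $D=-E$. Then apply Lemma~\ref{bound}$(b)$. We get a tree with origin on $G$, made of at most $c+1$ lines independent modulo $V'$, one of which has nonzero intersection with $E$.

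The path to this line is a chain. Consider an irreducible component of the space of chains containing it. By \eqref{lines} its locus of ends $G'$ has dimension at least $\dim G$. It meets $E$, because the end can move along the last line. Take a subvariety of $G'$ as in \eqref{meet}, and lift it to the analogue of $P_s$ for this family. Its image $G_0$ under $x_0$ satisfies \eqref{sub}, by \eqref{tower} for this family and Lemma~\ref{unbroken}.

\medskip

Finally, lift $G_0$ to a subvariety $P\subseteq P_s$ of the same dimension. Let $\Phi$ be a component of a fiber of $x_0\colon P\to z(B)$. For a curve $\Gamma\subseteq\Phi$, Lemma~\ref{unbroken} gives $x_{s*}[\Gamma]=\sum e_i\gamma_i$. This class lies in $(V+U')\cap\sum\R\gamma_i$, a space of dimension at most $c+1$.

Suppose that the image of $\Phi$ in $P_i$ has larger dimension than its image in $P_{i-1}$. Then some $\Gamma\subseteq\Phi$ has $e_1=\dots=e_{i-1}=0$ and $e_i\neq0$. So this happens for at most $c+1$ indices $i$, and \eqref{tower} gives $\dim\Phi\leq c(c+1)$. Therefore
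$$\codim z(B)\leq c+k+1+2c(c+1)\leq e_0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Th.~\ref{family}]
We define constants depending only on $k$, using the functions $q$ and $b$ of section~\ref{fixed}:
\begin{gather*}
a_0:=0,\qquad a_{i+1}:=a_i+q(e_0,a_i+k+1),\qquad M:=a_{k+2},\\
K:=(k+2)(b(e_0)+1),\qquad N:=M+K+2k+3.
\end{gather*}

By \eqref{meet} there is a subvariety $Z$ of codimension at most $k+1$ with $\N(Z,X)\subseteq V:=V_0$. If $(Z,V)$ is not $N$-minimal, we replace $Z$ by a subvariety of smaller codimension, and enlarge $V$ by at most $N$ dimensions. After at most $k+1$ steps, either $V=\N(X)$, or we have an $N$-minimal pair with $1\leq c\leq k+1$. We show that $\dim W\leq N$ in the second case. The theorem then holds with $C(k)=(k+2)N$.

Suppose that $\dim W>N$. Marked families of length at most $M$ have degree at most $M+c\leq N-c-1$, so all the lemmas above apply to them. There are two cases.

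\medskip

\emph{Suppose that there is a marked family $(B,L)$ of length $M$.} Let $d$ be its degree and $\tau_1,\dots,\tau_M$ its classes. Consider the deformations of a general chain of $B$, as a stable map with origin on $Z$. They have dimension at least $\dim Z+d-1$. By Lemma~\ref{expected}, the smoothing parameters $t_1,\dots,t_{M-1}$ of the nodes cut out a locus of dimension $\dim Z+d-M$. So each of these equations lowers the dimension by exactly one.

Hence there are irreducible families $B=B_1\subset B_2\subset\dots\subset B_M$ such that on the general member of $B_a$ exactly the last $a-1$ nodes are smoothed. Let $\mathcal V_a$ be the family of its last components. They have class $\tau_{M-a+1}+\dots+\tau_M$ and degree at most $a+c$. These classes are linearly independent.

Let $T_a$ be the closure of the locus of $\mathcal V_a$. Then
$$x(B)\subseteq T_1\subseteq\dots\subseteq T_M.$$
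By \eqref{image} and Lemma~\ref{origin}, $T_a\not\subseteq\SB(L)$, and the general fiber of $\ph_L$ on $T_a$ has dimension at most $e_0$. The general member of $\mathcal V_a$ has $L$-degree $0$, so it is contracted.

Since $\codim x(B)\leq k+1$, the sequence $T_a$ is constant on one of the $k+2$ intervals $a_i<a\leq a_{i+1}$. This contradicts Prop.~\ref{covering}.

\medskip

\emph{Suppose that there is no marked family of length $M$.} Then, starting from $(Z,H)$, Lemma~\ref{step} followed by pruning only produces marked families of length less than $M$. For such a family let
$$W(B,L):=\{D\in W\,|\,x(B)\not\subseteq\SB(L\pm\varepsilon D)\text{ for both signs and small }\varepsilon>0\}.$$
This is a linear subspace.

We use the following observation. Suppose that $L$ has degree $0$ on all components of a tree, and that its end lies outside $\SB(L\pm\varepsilon D)$. On a component through the end, both classes $L\pm\varepsilon D$ have non-negative degree, hence degree $0$. So this component avoids both base loci. By connectedness the same holds for the whole tree, and $D$ has degree $0$ on all its components.

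Let $0\neq D\in W(B,L)$. By the observation, Lemma~\ref{step} applies to $D$ or to $-D$, say to $D$. It gives $B'$ and $L'=L+tD$. The general tree of $B'$ meets $x(B)$, so the observation also gives
$$D\notin W(B',L')\subseteq W(B,L').$$
Moreover $W(B,L')\subseteq W(B,L)$, because $L$ is a convex combination of $L-\varepsilon D$ and $L'$, with positive weight on $L'$. After finitely many steps we therefore reach a marked family with $W(B,L)=0$.

From this point on, let $D\in W$ be any nonzero class of degree $0$ on the components of the general chain. By \eqref{image}, $z(B)$ cannot be disjoint from both $\SB(L\pm\varepsilon D)$. So Lemma~\ref{step} applies to $D$ or to $-D$ with $t=0$, and the new marked family again has $W(B',L)=0$.

We obtain an infinite sequence of marked families $(B_i,L)$, with the same $L$. Let $\tau_i$ be the class added at the $i$-th step. These classes lie in a finite set, and $L\cdot\tau_i=0$. Since $\dim W>M+K$, at each step we can choose $D$ orthogonal also to the previous $K$ classes $\tau_i$. For an extension we have $D\cdot\tau\neq0$. So among any $K$ consecutive steps, the classes of the extensions are linearly independent.

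A splitting lowers $d-j\in[0,c]$ by one, so there are never more than $c$ consecutive splittings. Hence any $K$ consecutive classes $\tau_i$ span more than $b(e_0)$ dimensions.

On the other hand, $L$ has Iitaka dimension at least $n-e_0$, by \eqref{image} and Lemma~\ref{origin}. By Lemma~\ref{mult}, the subvarieties $x(B_i)$ satisfy the hypotheses of Prop.~\ref{walk}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Th.~\ref{main} and of the corollaries]
Apply Th.~\ref{family} with $E'=E$ and $g=f_{|E}\colon E\to f(E)$. The subspace $V_0$ lies in the kernel of the surjection $f_*\colon\N(X)\to\N(Y)$, so $\rho_Y\leq C(k)$. For the first corollary take for $E$ the exceptional divisor. For the second take a component of the inverse image of an ample effective divisor on $Y$.
\end{proof}

\begin{remark}\label{limit}
Apart from providing the first subvariety $Z$, the divisor $E$ is used only in Lemma~\ref{origin}. A proof of that lemma without $E$, with any bound depending only on $c$, would bound $\codim\N(Z,X)$ in terms of $\codim Z$ for every subvariety $Z$ of a Fano manifold. We do not know whether this holds.
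\end{remark}

\begin{example}\label{example}
Let $S$ be a Fano $k$-fold and $X=S\times\operatorname{Bl}_p\pr^{n-k}$, with $n\geq k+2$. The blow-down to $S\times\pr^{n-k}$ is an elementary contraction of type $(n-1,k)$, so $C(k)\geq\rho_S+1$. For $k$ even, taking for $S$ a product of del Pezzo surfaces of degree $1$ gives $C(k)\geq\frac92k+1$.
\end{example}

\footnotesize
\begin{thebibliography}{BCHM10}

\bibitem[BCDD03]{BCDD} L.~Bonavero, C.~Casagrande, O.~Debarre, and S.~Druel, \emph{Sur une conjecture de Mukai}, Comment. Math. Helv. \textbf{78} (2003).

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Bir21]{Bir} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021).

\bibitem[Cas08]{Cas08} C.~Casagrande, \emph{Quasi-elementary contractions of Fano manifolds}, Compos. Math. \textbf{144} (2008).

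\bibitem[Cas09]{Cas09} C.~Casagrande, \emph{On Fano manifolds with a birational contraction sending a divisor to a curve}, Michigan Math. J. \textbf{58} (2009), arXiv:0807.2323.

\bibitem[Cas12]{Cas12} C.~Casagrande, \emph{On the Picard number of divisors in Fano manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012).

\bibitem[Cas24]{Cas24} C.~Casagrande, \emph{Fano 4-folds with $b_2>12$ are products of surfaces}, Invent. Math. \textbf{236} (2024).

\bibitem[Cas26]{Cas26} C.~Casagrande, \emph{On the geometry of Fano varieties with Lefschetz defect 2}, arXiv:2608.26301.

\bibitem[CKM14]{CKM} I.~Ciocan-Fontanine, B.~Kim, and D.~Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. \textbf{75} (2014).

\bibitem[CRS22]{CRS} C.~Casagrande, E.~A.~Romano, and S.~A.~Secci, \emph{Fano manifolds with Lefschetz defect 3}, J. Math. Pures Appl. \textbf{163} (2022).

\bibitem[CT26]{CT} J.-C.~Chen and H.-H.~Tseng, \emph{Rational curves on Campana orbifolds}, arXiv:2611.15191.

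\bibitem[EKL95]{EKL} L.~Ein, O.~K\"uchle, and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995).

\bibitem[HK00]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000).

\bibitem[JLR25]{JLR} E.~Jovinelly, B.~Lehmann, and E.~Riedl, \emph{Free curves and fundamental groups}, preprint, 2025.

\bibitem[KMM92]{KMM} J.~Koll\'ar, Y.~Miyaoka, and S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992).

\bibitem[Kol96]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[OAI26]{OAI} OpenAI, \emph{The generalized Mukai conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem[Tsu06]{Tsu} T.~Tsukioka, \emph{Classification of Fano manifolds containing a negative divisor isomorphic to projective space}, Geom. Dedicata \textbf{123} (2006).

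\bibitem[Xu26]{Xu} Z.~Xu, \emph{Free rational curves on singular Fano varieties}, arXiv:2611.30137.

\bibitem[Zha06]{Zha} Q.~Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006).

\end{thebibliography}
\end{document}
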